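# Finite Knots and Classical 3-Geometries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rovelli conjectured that the link classes of a 3-manifold correspond to its 3-geometries. Toh and Anderson treated a version with infinitely many loops and left the finite case open. It will be shown here that one loop suffices. By Mostow rigidity, the class of a hyperbolic knot in a closed oriented 3-manifold determines a 3-geometry. After rescaling, these geometries approximate every Riemannian metric on the manifold, uniformly in distance and weakly in normalized volume. Their scaling limits are therefore exactly the Gromov–Hausdorff limits of Riemannian metrics on the manifold.

Mathematics Subject Classification (2020): 57K32, 53C23, 83C45.

## 1. Introduction

In [22], Rovelli proposed that finite link classes, which label the diffeomorphism-invariant states of the loop representation, should correspond to 3-geometries. The evidence came from *weaves*: families of loops, laid down with the help of a metric, which reproduce that metric at scales much larger than a fixed length $\ell$ [3, 25]. Toh and Anderson [24] considered instead countably infinite families of piecewise geodesic loops with dense base points. Their main result asserts that the isotopy classes of such families map continuously and openly onto the space of 3-geometries. Since $q$ and $cq$ have the same geodesics, such a family can determine a geometry only up to scale at best. The case of finitely many loops was left open there. Later work on recovering geometry from combinatorial data uses graphs and cell complexes [4].

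The finite case is the subject of this paper. A hyperbolic knot class determines a 3-geometry $[g_K]$ without reference to any background metric: the cusp of the complete hyperbolic metric is replaced by a standard solid torus. It will be proved that, for every Riemannian metric $q$, every $\varepsilon>0$ and every sufficiently small $\ell$, there is a single knot $K$ with
$$|\ell\, d_{g_K}(x,y)-d_q(x,y)|<\varepsilon\qquad\text{for all }x,y .$$
The distribution of volume can be prescribed at the same time, and the total volume has the least possible order, $\ell^{-3}$. There are only countably many knot classes, so approximation cannot be replaced by equality.

Limits of hyperbolic knot complements have been studied by Purcell and Souto [21], Kent and Purcell [15], and Fuchs, Purcell and Stewart [10]. Those limits are pointed and are taken at curvature $-1$, so they are again hyperbolic. The rescaled limits considered here appear not to have been determined before.

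The closest construction is that of Leininger and Wu [16]. They turn a link adapted to a triangulation into a knot by half twists and long Dehn fillings, in order to obtain filling knots and knots of large essential geodesic systole. That device, which rests on work of Adams [1] (see also Kent [14]), is used below. So is the familiar idea of approximating a metric by fast curves in a slow medium (*cf.* [9]). What is added is a way of making the fast curves out of cusps, with asymptotically exact speed. A cusp allows a horospherical distance $R$ to be crossed in length $2\log R+O(1)$, and the leading term is insensitive to all bounded distortions in the construction.

Throughout, $\Sigma$ is a smooth, closed, connected, oriented 3-manifold, and all submanifolds are tame. Section 2 defines $g_K$ and states the results from hyperbolic geometry that are needed. The knots are constructed in section 3. Section 4 proves the approximation theorem and deduces a finite form of Rovelli's conjecture, and section 5 discusses its scope. A result on branched coverings is proved in the appendix.

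## 2. Definitions and Preliminary Results

Let $\mathcal Q$ be the set of smooth Riemannian metrics on $\Sigma$ modulo $\operatorname{Diff}^+(\Sigma)$, and let $d_q$ be the distance function of $q$. Put
$$\delta([q],[q'])=\inf_{f\in\operatorname{Diff}^+(\Sigma)}\ \sup_{x,y}|d_{f^*q}(x,y)-d_{q'}(x,y)| .$$
This is a metric on $\mathcal Q$. Indeed, if the infimum is zero, a minimizing sequence subconverges uniformly to a distance-preserving map of degree one, which is smooth by the Myers–Steenrod theorem. The space $\mathcal Q$ will carry the $\delta$-topology.

For probability measures, let $\|\mu-\mu'\|_q$ be the supremum of $|\int u\,d\mu-\int u\,d\mu'|$ over all functions with $|u|\le1$ that are 1-Lipschitz for $d_q$. This metrizes weak convergence.

A knot $K\subset\Sigma$ is *hyperbolic* if $\Sigma-K$ has a complete hyperbolic metric of finite volume. By Shimizu's lemma, horoballs on whose boundaries some parabolic element translates by less than 1 project to embedded cusps, and distinct such cusps are disjoint. Hence $\Sigma-K$ contains a cusp
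$$(-\log2,\infty)\times\mathbb R^2/\Lambda,\qquad dr^2+e^{-2r}(dx^2+dy^2),$$
in which the meridian of $K$ is $(\frac12,0)\in\Lambda$. The coordinate $r$ will be called the *level*.

**2.1. Definition.** Fix, once and for all, smooth functions $\alpha,\beta$ on $[0,2]$ which are positive on $[0,2)$, equal $e^{-r}$ on $[0,1]$, and satisfy $\alpha=4\pi(2-r)$ and $\beta=1$ near $2$. Replace the part $r\ge0$ of the cusp by the completion of
$$[0,2)\times\mathbb R^2/\Lambda,\qquad dr^2+\alpha(r)^2dx^2+\beta(r)^2dy^2 .$$
This *cap* is a smooth solid torus in which the meridian of $K$ bounds a disc. Identify the resulting closed manifold with $\Sigma$, preserving orientation and sending the core to $K$. The metric $g_K$ so obtained is a *knot metric* of $K$. The *exterior* $E_K$ is the complement of $\{r>1\}$; on it, $g_K$ is the hyperbolic metric.

By Mostow–Prasad rigidity, $[g_K]$ depends only on the ambient isotopy class of $K$. So, if $\mathcal K$ denotes the set of hyperbolic knot classes, each $\ell>0$ gives a map
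$$\chi_\ell:\mathcal K\to\mathcal Q,\qquad [K]\mapsto[\ell^2g_K].$$
The volumes of the cap and of the cusp it replaces are in a fixed ratio. Thus $\operatorname{Vol}(g_K)$ and the hyperbolic volume of $K$ agree up to a bounded factor.

Two known theorems will be used. The first combines Myers' theorem [20, theorem 1.1] with Thurston's hyperbolization theorem [18].

**2.2. Theorem.** *Let a compact connected orientable 3-manifold contain a non-empty finite family of disjoint proper arcs which meets every boundary sphere at least twice. After a homotopy of the arcs fixing their ends, their exterior $Y$ is irreducible, boundary-irreducible, not a ball, and without essential annuli or tori. If $\partial Y$ is divided into pairs of pants by disjoint annuli, then $Y$ minus these annuli has a complete hyperbolic metric of finite volume with totally geodesic boundary.*

Such a $Y$ will be called a *block*, and the pairs of pants its *faces*. It will be identified with the compact manifold obtained by cutting off the cusps along flat horospherical annuli whose boundary horocycles have length $\frac12$. Shimizu's lemma, applied to the double, shows that this is possible.

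Every homeomorphism between hyperbolic thrice-punctured spheres is isotopic to an isometry. Faces may therefore be glued in any way, as in [1]. The annuli then fit together into flat tori, and restoring the cusps gives a complete hyperbolic manifold.

The *normalized length* of a slope on a cusp torus is its length divided by the square root of the area of the torus. The second theorem is due to Hodgson and Kerckhoff [13] and Brock and Bromberg [5]; see [11, §§1.1–1.3] for the statements with several cusps.

**2.3. Theorem.** *Given $J>1$ and $0<\theta<1/10$, there is $L_0$ with the following property. Let $M$ be any orientable hyperbolic 3-manifold of finite volume. Let $M'$ be obtained by filling some of its cusps along slopes whose normalized lengths satisfy $\sum L_i^{-2}\le L_0^{-2}$. Let $M^\circ$ be $M$ minus the $\theta$-thin ends of those cusps. Then $M'$ has a complete hyperbolic metric of finite volume such that $M'-M^\circ$ consists of the $\theta$-thin tubes about the geodesic cores, and the two metrics on $M^\circ$ are $J$-bi-Lipschitz.*

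## 3. Knots Adapted to a 3-Metric

Fix a Riemannian metric $q$ and a Borel probability measure $\mu$ on $\Sigma$. The construction depends on a large integer $R$ and on an integer $N$ which is large in terms of $R$. The letter $C$ denotes positive constants independent of both $R$ and $N$, whilst $C_R$ denotes constants independent of $N$. Their values may change from line to line. A subset of $\Sigma$ is *small* if its $q$-diameter is at most $C/N$.

Triangulate $\Sigma$ smoothly, divide each tetrahedron into four cubes, and divide each cube into $N^3$ equal cubes. Call the result $\mathcal C_N$. If its cubes are given unit size, its path metric is $C$-bi-Lipschitz to $Nd_q$.

**3.1. Proposition.** *There are a smooth link $b\subset S^3$ and maps $f_N:\Sigma\to S^3$, $N\ge1$, with the following properties.*

1. *$f_N$ is a local homeomorphism except along finitely many disjoint* branch circles. *Each of these is mapped homeomorphically onto a component of $b$, and near it $f_N$ is a double branched covering.*
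2. *The branch circles bound disjoint discs, each lying in the union of the cubes at one vertex.*
3. *Up to isometries of cubes, the restrictions of the maps $f_N$ and of these discs to the cubes of $\mathcal C_N$ belong to a finite list independent of $N$.*

The proof is given in the appendix. Fix a finite connected simplicial graph $G_0\subset S^3-b$ which carries $\pi_1(S^3-b)$, and set $G=f_N^{-1}(G_0)$.

**3.2. Lemma.**

1. *A path in $\Sigma$ whose image has spherical length at most $s$ has $q$-diameter at most $C(s+1)/N$.*
2. *The fibre over each point of $S^3-b$ is $C/N$-dense and has at most $CN^3$ points.*
3. *Any vertices $v,w$ of $G$ are joined by at most $C(Nd_q(v,w)+1)$ edges.*

*Proof.* Give the cubes unit size. A path of diameter 1 lies in one of finitely many compact models for $f_N$. If such paths had arbitrarily small images, a Hausdorff limit would be a non-trivial continuum in a fibre, whereas fibres are finite. Subdividing a path now gives (1).

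Lifting paths of bounded length in $S^3-b$ gives the density in (2). The bound on the number of points follows from 3.1(3).

By (2), it suffices to prove (3) when $d_q(v,w)\le C/N$. Then $v$ and $w$ can be joined in a union of boundedly many cubes, avoiding $f_N^{-1}(b)$. There are finitely many models for this union together with $v$ and $w$. In each, choose such a path and homotope its image, in $S^3-b$ and with ends fixed, to an edge path of $G_0$. Lifting the homotopy proves (3). ∎

**3.3. Lemma.** *For large $N$ there are vertex-disjoint simple edge paths in $G$, to be called* dashes *(a single vertex is allowed), such that:*

1. *each dash has at most $CR$ edges and $q$-diameter at most $(R+C)/N$;*
2. *for any $x,y\in\Sigma$ there is a chain of at most $N(d_q(x,y)+3R^{-2})/R+1$ dashes, each joined to the next by an edge, which begins within $2R^{-2}$ of $x$ and ends within $2R^{-2}$ of $y$.*

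*Proof.* Join the points of a fine finite net by shortest geodesics, and perturb these. In dimension three this gives finitely many disjoint embedded arcs such that, for any $x,y$, some arc has its ends within $R^{-2}$ of $x$ and $y$ and has length at most $d_q(x,y)+3R^{-2}$.

Parametrize such an arc $\gamma$ by length. Choose a vertex within $C/N$ of each $\gamma(j/N)$, and join it to the next one by at most $C$ edges. Label the vertices of this part of the walk by $j$. Erasing loops leaves a simple path with non-decreasing labels. Cut it into dashes by deleting each edge across which $\lfloor j/R\rfloor$ changes. For large $N$, the paths belonging to different arcs are disjoint. ∎

A fixed pattern will now be drawn in $S^3$ and lifted to $\Sigma$.

**3.4. Definition.** A *switch* of a link is an embedded cylinder $D^2\times[-1,1]$ meeting the link in two vertical arcs. To *throw* it is to insert a half twist in these arcs. Its *belt* is the core of a thin collar of $\partial D^2\times[-1,1]$ in the cylinder.

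Thicken $G_0$ to a surface in $S^3-b$ which is a union of discs $D_v$ and $D_e$, one for each vertex and each edge. Arrange that $D_v\cap D_e$ is a bigon when $v$ is an end of $e$, and that the discs are otherwise disjoint.

The curves $\partial D_v$ and $\partial D_e$ cross at the two corners of the bigon. At a corner, each curve has an *inner* half-arc, lying on the bigon, and an *outer* one. Pull the curves slightly apart there. Enclose them in a switch whose top meets the outer half-arc of $\partial D_v$ and the inner half-arc of $\partial D_e$. Throwing this *corner switch* joins outer to outer and inner to inner.

Add one more circle $a$. By pushing fingers out of $a$, create further switches of two kinds:

- a *tie* between $a$ and each component of $b$, and between $a$ and each arc into which the corner switches cut the curves $\partial D_v,\partial D_e$;
- *self-switches* between $a$ and itself, at least one, such that their union $a^+$ with $a$ carries $\pi_1(S^3-b)$.

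All switches are taken disjoint from each other and from $G_0$, and only the ties on $b$ meet $b$.

Remove from $S^3$ the switches and thin tubes about $b$ and the curves $\partial D_v,\partial D_e$. Apply theorem 2.2 to the remaining arcs of $a$. The only boundary spheres come from self-switches, and each is met four times. The homotopy avoids $b$, so $a^+$ still carries $\pi_1(S^3-b)$. The result is a block $Y\subset S^3$ whose faces are the tops and bottoms of the switches. By general position, $G_0$ may be assumed to lie in its interior.

Theorem 2.2 also turns the two vertical arcs of a single cylinder into a tangle whose exterior is a block $W$ with two faces. This tangle will be called a *spacer*. Neither $Y$ nor $W$ depends on $R$ or $N$.

Now lift the link formed by $a$, $b$ and the curves $\partial D_v,\partial D_e$ to $\Sigma$. A component of the preimage of a switch is a switch, unless it meets a branch circle. In that case it is a cylinder covering a tie twice, with three vertical arcs of which exactly one lies on a branch circle. Such a cylinder is given a belt too, but is never thrown. The lifted link is modified in three steps.

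*Step 1.* For each dash, throw the corner switches between its edges and their ends. The lifted discs belonging to the dash have a disc as their union. Up to an isotopy inside the corner switches, the boundary of this disc is now a component of the link. Call it a *relay circle*. The relay circles bound disjoint discs which miss the branch circles and lie within $C/N$ of their dashes. As the dashes are vertex-disjoint, each cylinder contains at most one strand belonging to a relay or branch circle. All other components will be called *free*.

*Step 2.* Partition $\Sigma$, independently of $N$, into finitely many Borel sets $A_i$ with non-empty interiors and diameters at most $1/R$. By lemma 3.2, each $A_i$ contains at least $N^3/C_R$ lifted self-switches. Stack $\lfloor RN^3\mu(A_i)\rfloor$ spacers in these, as evenly as possible, so that no switch receives more than $C_R$. This does not alter the way in which strands are connected.

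*Step 3.* Call a lifted tie or self-switch *available* if all its strands are free. The union of the free components and the available switches is connected. Indeed, $f_N^{-1}(a^+)$ is connected because $a^+$ carries $\pi_1(S^3-b)$, and every other free component is attached to it by an available tie. So long as there are two or more free components, some available switch therefore has its strands on different ones, and throwing it merges them. Continue until the free strands form one knot $K_0$.

Let $U$ be the link consisting of all belts, relay circles and branch circles, and set $M=\Sigma-(K_0\cup U)$. The exterior $T$ of this link is obtained from $f_N^{-1}(Y)$ by gluing the top of each cylinder to its bottom, either directly or through copies of $W$. All these gluings may be made by isometries; for a cylinder with three strands, lift the isometry from $Y$. Hence $M$ is hyperbolic, and $T$ is bounded by horospherical tori. Distance from $T$ will be called *depth*. In the cusp of $K_0$ it equals the level $r$.

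Place $T$ in $\Sigma$ by stretching collars of faces across the cylinders, leaving $G$ fixed and keeping each spacer in its switch. The boundary horocycles of the faces bound meridian discs which cut the tube about each strand into balls, to be called *beads*. Identify the cusps with the punctured tubes so that radial rays become radii and these meridian discs are unions of radii. Beads and cylinders are small, by lemma 3.2(1). The horospherical annulus of each bead has width between $1/C$ and $C$.

**3.5. Lemma.**

1. *Paths of hyperbolic length at most 1 in $T$ are small. So are all radial rays, and the cusps of belts and of branch circles. The cusp of a relay circle has $q$-diameter at most $(R+C)/N$.*
2. *Edges of $G$ have length at most $C$. Every point of $T$ is within $C_R$, in $T$, of a vertex of $G$.*
3. *The boundary torus of a relay circle has intrinsic diameter at most $CR$. It passes within $C$, in $T$, of every vertex of its dash.*
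4. *$U$ has at most $CN^3$ components. Their flat boundary tori, marked by meridians and longitudes, belong to a finite list independent of $N$.*

*Proof.* The faces of $Y$ and $W$ have disjoint collars of fixed width. A sufficiently short path in $T$ therefore meets the faces and spacers of at most one cylinder. Its parts in $f_N^{-1}(Y)$ project to paths of bounded spherical length, so lemma 3.2(1) shows that it is small. The rest of (1) follows from the smallness of beads and cylinders, together with 3.1(2) and 3.3(1).

Assertion (2) follows from the compactness of the connected blocks $Y$ and $W$ and the bound in step 2.

The torus in (3) consists of at most $CR$ annuli of bounded size. For each vertex of the dash, one of them lies along the boundary of the corresponding lifted disc. This proves (3).

The count in (4) follows from lemma 3.2(2). The marked torus of a belt is determined by the type of its cylinder, its state and its number of spacers. That of a relay circle is determined by the projection of its dash, which has at most $CR$ edges. That of a branch circle is determined by the models in 3.1(3). ∎

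The link $U$ will next be removed by surgeries which return the manifold $\Sigma$. Put $J=1+1/R$.

**3.6. Lemma.** *The cusps of $U$ can be filled so that the conclusion of theorem 2.3 holds and:*

1. *the ends removed from $M$ begin at depths between $\log R+1$ and $C_R$;*
2. *the tubes forming $M'-M^\circ$ have radii at most $C_R\log N$;*
3. *there is an orientation-preserving homeomorphism $\Psi:M'\cup K_0\to\Sigma$ which moves the points of $M^\circ\cup K_0$ by at most $C_R/N$, and which takes each tube to within $C_R/N$ of the corresponding component of $U$.*

*Proof.* By lemma 3.5(4), a value of $\theta$ giving (1) can be chosen independently of $N$. By the same lemma, theorem 2.3 applies once every slope has length at least $L=C_RN^{3/2}$ on $\partial T$.

Let a circle bound a disc, and fill along any slope which meets its longitude once. Twisting along the disc identifies the surgered manifold with the original one, by a homeomorphism which is the identity outside a neighbourhood of the disc. This will be applied in three rounds, after the drilled tubes have been shrunk radially as far as necessary.

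First fill the belts, along such slopes of length between $L$ and $C_RL$. At most $C_RL$ twists occur in each cylinder. A cylinder contains at most one strand of the remaining components of $U$, and the twist can be taken to rotate about that strand. The relay and branch circles are then unchanged as sets, so they still bound their discs. Each passes through at most $C_R$ cylinders, so its longitude changes by at most $C_RL$ meridians.

The new longitudes thus have length at most $C_RL$ on $\partial T$. Adding a suitable multiple of the new longitude to the meridian again gives a slope of length between $L$ and $C_RL$. Use these slopes to fill the relay circles, whose discs miss the branch circles, and lastly to fill the branch circles.

In each round the discs are disjoint and have $q$-diameter at most $C_R/N$. This proves (3). A hyperbolic tube of radius $s$ has meridian length $2\pi\sinh s$. Here that length is at most $JC_RL$, which proves (2). ∎

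Let $r'$ be the level in the one remaining cusp of $M'$, defined by the meridian of $K_0$. The set $\{r'\ge-\frac12\}$ misses the tubes, since loops of length at most $\theta$ based in it stay in the cusp. The geodesic meridian loop at level $r$ has length $2\operatorname{arsinh}(e^{-r}/4)$, and a point moved by at most this distance by a meridian lies at level at least $r$. Comparing these loops in the two metrics gives
$$|r-r'|\le C/R\le \tfrac1{10}\qquad\text{wherever } r\ge-\tfrac12\text{ or } r'\ge-\tfrac12. \tag{1}$$

Let $(X,g)$ be the closed manifold obtained by capping $M'$ as in definition 2.1. Let $V\subset X$ be the solid torus $\{r'\ge\frac12\}$, and let $V'\subset\Sigma$ be the union of $K_0$ with the cusp $\{r'\ge\frac12\}$. Their common boundary lies in the product region $\{0.4\le r\le0.6\}$ and separates its ends. So $V'$ is a solid torus with the same meridian as $V$.

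**3.7. Lemma.** *The identity of $\partial V$ extends to a homeomorphism $\rho:V\to V'$ which takes paths of $g$-length at most 1 to small sets.*

*Proof.* Let $m$ be a meridian horocycle of $\partial V$. The radial annulus in $M'$ from $m$ to the level $r'=1$ has bounded intrinsic diameter. By (1), it lies in boundedly many consecutive beads. Its far end lies in $\{r\ge0.9\}$, and can be contracted in $K_0\cup\{r\ge0.9\}\subset V'$ within the same beads. By Dehn's lemma, $m$ bounds a meridian disc of $V'$ lying in boundedly many consecutive beads.

The distance in $\partial V$ between two meridian horocycles and the number of beads between them bound each other linearly. This follows from (1), the bi-Lipschitz bound, and radial projection between bounded levels. Hence, for a sufficiently large constant $C_1$, horocycles spaced between $C_1$ and $2C_1$ apart bound disjoint discs of this kind. If there is no room for three of them, $V'$ is itself small and any extension will do.

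Otherwise the discs cut $V'$ into balls. The boundary of each lies in boundedly many consecutive beads. So does the ball itself, because a sphere in a solid torus bounds only one ball. Extend the identity over the radial meridian discs of $V$, and then over the balls between them. A path of length 1 in $V$ meets boundedly many consecutive balls, and the image of each is small. ∎

Extend $\rho$ to $X$ by the identity on $M^\circ-V'$, and by sending each tube to one point of the corresponding circle of $U$. This extension is discontinuous, but it is close to a homeomorphism. Namely, let $H:X\to\Sigma$ be $\Psi$ outside $V$ and $\Psi\circ\rho$ on $V$. Then $H$ is an orientation-preserving homeomorphism, and
$$d_q(H(x),\rho(x))\le C_R/N\qquad(x\in X). \tag{2}$$
Homeomorphisms of smooth closed 3-manifolds are uniform limits of diffeomorphisms [17, 19], so $H$ may be replaced by a diffeomorphism satisfying (2). Let $K$ be the image of the core of the cap. Then $K$ is a hyperbolic knot, and $H_*g$ is a knot metric $g_K$.

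## 4. Finite Knots and Classical Geometry

The approximation theorem can now be stated and proved.

**4.1. Theorem.** *Let $q$ be a Riemannian metric and $\mu$ a Borel probability measure on $\Sigma$, and let $\varepsilon>0$. There are $\ell_0,c>0$ such that, for every $\ell\in(0,\ell_0)$, some hyperbolic knot $K\subset\Sigma$ has a knot metric satisfying:*

1. *$|\ell\,d_{g_K}(x,y)-d_q(x,y)|<\varepsilon$ for all $x,y\in\Sigma$, and likewise for $x,y\in E_K$ with the intrinsic hyperbolic distance of $E_K$ in place of $d_{g_K}$;*
2. *$\|\operatorname{vol}_{g_K}/\operatorname{Vol}(g_K)-\mu\|_q<\varepsilon$;*
3. *$c^{-1}\le\ell^3\operatorname{Vol}(g_K)\le c$.*

*Proof.* Take the knot of section 3, and put
$$\ell_N=\frac{R}{2N\log R}.$$
By (1), $T$ lies in $X-V$, and $\rho$ is the identity on it.

*Lower bound for distances.* Let $\gamma$ be a shortest $g$-geodesic between $x,y\in T$. The boundary torus of each component of $U$ bounds an open solid torus in $X$, made of a part of its cusp and its tube. Call a maximal subarc of $\gamma$ in the solid torus of a relay circle an *excursion* if its length is at least 1. Let the excursions have lengths $t_1,\dots,t_k$, and let the remaining $k+1$ arcs have total length $t_0$. These remaining arcs do not go below depth 2 in any relay cusp.

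A piece of a remaining arc of length at most $\frac12$ has small $\rho$-image. There are three cases.

- If it misses the interior of $V$ and has depth at most 2, it projects radially to a path of bounded length in $T$, and lemma 3.5(1) applies.
- If it meets a tube, or goes below depth 2 in a cusp of $U$, it stays in the solid torus of one belt or branch circle. That solid torus has small $\rho$-image.
- If it meets $V$, push it radially into $V$. Its points move along arcs covered by the first case, and lemma 3.7 applies to the result.

Next, let an excursion of length $t$ have ends $z,z'$. Lemma 3.5(1) gives $Nd_q(z,z')\le R+C$. If the excursion misses the tube, it is a path of length at most $Jt$ in a cusp of $M$. Its ends are then at distance at most $2\sinh(Jt/2)$ on the boundary torus, so $Nd_q(z,z')\le Ce^{Jt/2}$. If it meets the tube, then $Jt\ge2\log R$, and the second inequality follows from the first.

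Add these estimates, assigning to each excursion the additive constant of the arc which follows it. This gives
$$Nd_q(x,y)\le C+Ct_0+\sum_{j=1}^k\min\{R+C,\ Ce^{Jt_j/2}\}.$$
Put $s_*=2\log((R+C)/C)$. The function $e^{s/2}/s$ is convex, so its maximum on $[1,s_*]$ is attained at an end. For large $R$ and all $s\ge1$, therefore,
$$\frac{\min\{R+C,\ Ce^{s/2}\}}{s}\le\max\Big\{Ce^{1/2},\frac{R+C}{s_*}\Big\}=\frac{R+C}{s_*}=\Big(1+O\Big(\frac1{\log R}\Big)\Big)\frac{R}{2\log R}.$$
The last expression also exceeds the coefficient of $t_0$. Hence
$$d_q(x,y)\le\Big(1+\frac C{\log R}\Big)\ell_Nd_g(x,y)+\frac CN . \tag{3}$$

*Upper bound for distances.* By lemma 3.5(3), the torus at depth $\log R$ in a relay cusp has diameter at most $C$, and by lemma 3.6(1) it lies in $M^\circ$. Any two vertices of a dash can thus be joined in $M^\circ$ by going down to that depth, across, and up again. This takes length at most $2\log R+C$ in the metric of $M$.

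Given $x,y\in T$, traverse in this way the chain of dashes supplied by lemma 3.3(2). Join $x$ and $y$ to its ends by lemmas 3.2(3) and 3.5(2). Then
$$J^{-1}d_g(x,y)\le\Big(\frac NR\big(d_q(x,y)+3R^{-2}\big)+1\Big)(2\log R+C)+CNR^{-2}+C_R .$$
Multiply by $\ell_N$ and combine with (3). Since $d_q$ is bounded,
$$|\ell_Nd_g(x,y)-d_q(x,y)|\le\frac C{\log R}+\frac{C_R}N\qquad(x,y\in T).$$

A point of $X-T$ lies in the solid torus of a component of $U$, or else in $\{r'\ge-\frac1{10}\}$. In either case, radial segments join it to $T$ by a path of length at most $C_R\log N$ whose $\rho$-image has diameter at most $C_R/N$. This uses lemmas 3.5(1), 3.6 and 3.7. By (2), it follows that
$$|\ell_Nd_g(x,y)-d_q(Hx,Hy)|\le\frac C{\log R}+\frac{C_R\log N}N\qquad(x,y\in X). \tag{4}$$
When $x$ and $y$ lie in the exterior, all the paths used for the upper bound stay there. The intrinsic distance of the exterior is at least $d_g$, so it also satisfies (4).

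*Volume.* Define a weight $\omega$ to be $1$ outside the part of positive level, $\kappa$ on the levels $(0,\frac12]$, and $0$ at higher levels, where
$$\kappa\int_0^{1/2}e^{-2r}dr=\int_0^2\alpha\beta\,dr .$$
Moving mass radially in the cap converts $\operatorname{vol}_g$ into $\nu'=\omega(r')\operatorname{vol}_{M'}$. This moves $H$-images by at most $C_R/N$.

Put $\nu=\omega(r)\operatorname{vol}_M$. On $M^\circ$ the two volume elements differ by a factor between $J^{-3}$ and $J^3$. By (1), the weights differ only in two slabs of thickness $C/R$, whose volume is at most $C\nu(M)/R$. The ends removed from $M$ have volume at most $R^{-2}\nu(M)$. The volume of a tube is at most half its boundary area, and hence at most $J^2$ times the volume of the end it replaces. So $\nu$ and $\nu'$ agree apart from a total mass of at most $C\nu(M)/R$.

The part of $\nu$ carried by $f_N^{-1}(Y)$ and its cusps has mass at most $CN^3$, by lemma 3.2(2). Each spacer, with its cusps, carries one and the same positive mass, independent of $R$ and $N$, within $C/N$ of its switch. By step 2,
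$$\Big\|\frac{\operatorname{vol}_{g_K}}{\operatorname{Vol}(g_K)}-\mu\Big\|_q\le\frac CR+\frac{C_R}N,\qquad C^{-1}RN^3\le\operatorname{Vol}(g_K)\le CRN^3. \tag{5}$$

Finally, fix $R$ so large that the first terms on the right of (4) and (5) are less than $\varepsilon/2$. For small $\ell$, choose $N$ with $\ell_{N+1}<\ell\le\ell_N$. As $\ell\to0$, one has $N\to\infty$ and $\ell/\ell_N\to1$. The three assertions now follow from (4) and (5). ∎

The theorem yields a continuous open surjection of the kind sought in [24], built from ordinary knots and sensitive to scale. Let $\mathcal W$ be the set of sequences $k=(k_n)_{n\ge1}$ in $\mathcal K$ for which $\chi_{1/n}(k_n)$ converges in $\mathcal Q$. Give it the pseudometric $\sup_n\delta(\chi_{1/n}(k_n),\chi_{1/n}(k'_n))$.

**4.2. Corollary (Finite Rovelli Conjecture).** *For every $[q]\in\mathcal Q$, the distance from $[q]$ to $\chi_\ell(\mathcal K)$ tends to zero with $\ell$. The map*
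$$\chi:\mathcal W\to\mathcal Q,\qquad k\mapsto\lim_n\chi_{1/n}(k_n),$$
*is a continuous open surjection.*

*Proof.* The first assertion follows from theorem 4.1(1), and it implies surjectivity. The map $\chi$ is 1-Lipschitz. Suppose that $\delta(\chi(k),[q'])<s$. Choose $k'$ with $\chi(k')=[q']$, and replace sufficiently many of its initial terms by those of $k$. The new sequence has the same limit and lies at distance less than $s$ from $k$. So $\chi$ maps open balls onto open balls. ∎

**4.3. Corollary.** *A compact metric space is a Gromov–Hausdorff limit of spaces $(\Sigma,\ell_j^2g_{K_j})$ with $\ell_j\to0$ if and only if it is a Gromov–Hausdorff limit of Riemannian metrics on $\Sigma$.*

*Proof.* Knot metrics are Riemannian, which gives one implication. The other follows from theorem 4.1(1) by a diagonal argument. ∎

Three comments on theorem 4.1 may be added.

First, the order $\ell^{-3}$ cannot be lowered. Fix an embedded cube in $\Sigma$ whose opposite faces are at $q$-distance at least $2c_0$. If assertion (1) holds with $\varepsilon\le c_0$, Besicovitch's inequality [6, §5.6] forces $\ell^3\operatorname{Vol}(g_K)\ge c_0^3$.

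Second, convergence of distances cannot be strengthened to uniform convergence of the tensors $\ell^2g_K$ as $\ell\to0$. Every $E_K$ contains an embedded hyperbolic ball of radius $\frac14$, centred at depth $\frac12$ in the maximal cusp. Convergence of tensors would make this ball bi-Lipschitz to Euclidean domains with constants tending to 1, which is impossible.

Third, the theorem holds for links with any prescribed finite number $n\ge1$ of components, every cusp being capped. For large $N$ there are at least $n$ free components before step 3, since each bigon of a dash supplies one. Stop that step when $n$ remain, and apply the subsequent arguments to each of the $n$ cusps.

## 5. Discussion

In the construction of [24], a metric is needed to say which loops are admissible, and the loops are dense in $\Sigma$. Here $q$ is used only to select the knot. The geometry is then read from the isotopy class alone, and a single length $\ell$ converts it to physical units. The choice of cap plays no essential part: the theorem holds for every choice, and the hyperbolic exterior already carries the distances.

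If $\ell$ is regarded as the Planck length, a knot state may thus be assigned a classical 3-geometry, and every geometry is approximated in this way at large scales. This reading is only heuristic. Rovelli's proposal does not specify a map from knots to geometries, and corollary 4.2 proves one precise form of it. No claim is made that these knots satisfy the weave conditions of [3] for the area operator, or that they bear on the dynamics. The topology on $\mathcal Q$ is also coarser than the $C^\infty$ quotient topology used in [24]; by the second comment above, this is unavoidable for knot metrics.

Two questions remain. The proof obtains its short paths from Margulis tubes, so it does not decide whether the thick parts alone, with their intrinsic metrics, have the same limits. Nor does it determine the best rate at which the error can tend to zero with $\ell$.

## Appendix

### A. Branched Coverings with Finitely Many Local Models

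The idea is to immerse $\Sigma$ away from the vertices of $\mathcal C_N$, and to replace each region where an extension would fold back by its complement in $S^3$. This replacement goes back to Alexander [2]. Its use for parallelizable manifolds, in combination with Eliashberg's theory of folds [7], is to the writer's knowledge an idea of Gromov. A direct proof of the version needed here follows.

**A.1. Lemma.** *Every smooth immersion $h:\partial B^3\to\mathbb R^3$ extends to a map $B^3\to S^3=\mathbb R^3\cup\{\infty\}$ which is an orientation-preserving local embedding except along finitely many interior circles. These circles bound disjoint discs in the interior. Each is mapped homeomorphically onto a smooth circle, and near it the map is a double branched covering.*

*Proof.* By Smale's theorem [23], there is a regular homotopy $h_t$ from the inclusion to $h$. Let $n_t$ be the oriented unit normal, and put $\Phi_t(x,s)=h_t(x)+sn_t(x)$.

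By compactness, there are $s_0>0$ and closed round discs $D_1,\dots,D_k$, whose interiors cover $S^2$, such that every $\Phi_t$ is an embedding near each $D_j\times[-s_0,s_0]$. Choose smooth functions $u_j\ge0$, positive exactly on the interior of $D_j$, with $\sum u_j<s_0/2$. Put $m=\min\sum u_j>0$. When $|t'-t|$ is small, uniformly in $t$, the immersion $h_{t'}$ is a reparametrization of $x\mapsto\Phi_t(x,u(x))$ for a function $u$ with $|u|<m/2$.

Pass from the function $0$ to $u$ as follows. For $j=1,\dots,k$ in turn, add the constant $m/(2k)$ and then subtract $u_j$. The resulting function is at most $-m/2$; finish by raising it to $u$.

Each rising step sweeps out a product shell, which is mapped by $\Phi_t$. Each falling step sweeps out a lens over some $D_j$, and $\Phi_t$ embeds this lens as a tame ball. In its place take the closure of the complementary ball in $S^3$, mapped by inclusion. Glue these pieces in order along the successive graphs. Attaching a ball along a disc does not change the topological type, so the union is $S^2\times[0,1]$.

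Across each gluing surface, the adjacent pieces map to opposite sides. The map is therefore a local homeomorphism except at the rims of the lenses. Near a rim, the two adjacent shells together cover the inside of the lens twice and the outside once, and the inserted ball covers the outside once more. The rim itself is covered once, so the map is a double branched covering there. The rims bound the gluing discs, which are separated from each other by shells.

Stacking finitely many such products on the unit ball gives the extension. ∎

*Proof of proposition 3.1.* Give the cubes unit size. Away from the vertices, use the smooth structure which is Euclidean off the edges and is extended across each edge by rescaling the cone angle to $2\pi$. Isometries of unions of cubes preserve this structure.

The neighbourhoods of radii $\frac14$, $\frac1{16}$ and $\frac1{64}$ of the vertices, edges and squares cut out the dual handle decomposition. It has a 0-handle in each cube, a 1-handle at each square, a 2-handle at each edge and a 3-handle at each vertex. The unions of cubes about these cells have finitely many isometry types, independently of $N$.

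The map is built in order of increasing index. The *configuration* of a handle consists of the cubes about its cell and the part of the map already defined on them, up to orientation-preserving isometry. Extensions will be chosen once for each configuration and then transported by isometries. Since the isometry groups are finite, only finitely many configurations arise at each stage.

For handles of index at most 2, the Smale–Hirsch theorem [12; 8, chapters 7–8] will be used in the following form. An orientation-preserving immersion into $\mathbb R^3$, given near the attaching region, extends over the handle whenever its framing extends. Moreover, every relative homotopy class of extensions of the framing is realized.

Embed each 0-handle by an orientation-preserving isometry of its cube onto $[0,1]^3$. Orientable 3-manifolds are parallelizable, so the complement of the vertices has a positive framing $\xi$. After a homotopy, $\xi$ agrees with the framings of these embeddings.

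For each configuration of a 1-handle choose two extensions, one for each of the two classes given by $\pi_1SO(3)=\mathbb Z/2$. On each actual 1-handle use the one in the class of $\xi$. The resulting framing is homotopic to $\xi$, and so extends over every 2-handle. Choose one extension of the immersion for each configuration of a 2-handle that occurs. Then extend over each configuration of a 3-handle by lemma A.1.

Only finitely many smooth circles in $S^3$ now occur as images of branch circles in the models. Near each branch circle, the map is a double branched covering of a tubular neighbourhood of its image. Compose it there with a small diffeomorphism supported in the interior of that neighbourhood. By general position, these finitely many diffeomorphisms can be chosen to make the image circles disjoint. Let $b$ be their union. Assertions (1)–(3) then hold by construction. ∎
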